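\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem,microtype,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PM}{\operatorname{pm}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\act}{\operatorname{act}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sol}{\operatorname{sol}}
\newcommand{\sharpP}{\mathord{\#}\mathsf P}
\newcommand{\sharpW}{\mathord{\#}\mathsf W[1]}
\newcommand{\ETH}{\mathord{\#}\mathrm{ETH}}
\newcommand{\CPM}{\mathord{\#}\mathrm{PM}}
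\newcommand{\CM}{\mathord{\#}\mathrm{M}}
\newcommand{\CWM}{\mathord{\#}\mathrm{WM}}
\newcommand{\SumE}{\mathrm{SumEval}}
\newcommand{\QuadE}{\mathrm{QuadEval}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ap}{\mathbb A_p}
\newcommand{\opT}{\mathsf T}
\newcommand{\opF}{\mathsf F}
\newcommand{\opP}{\mathsf P}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}

\title{Lifted Vertex-Minors and a Clique-Width Dichotomy\\
for Counting Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify exact perfect-matching counting on all graph classes that are
closed under adding true twins and under adding either false twins or
pendant vertices. Assuming the counting exponential time hypothesis, the
problem is solvable in polynomial time if and only if the class has bounded
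clique-width. This covers every hereditary class closed under substitution,
and gives a dense counterpart of the minor-closed classification of Thilikos
and Wiederrecht (JACM 2024). Clique-width is also the boundary for counting
all matchings under any two of the three operations, and for counting
vertex-weighted matchings under one kind of twin, hence on every class of
intersection graphs. The main construction lifts vertex-minors from $\FF_2$
to the integers modulo $2^r$, where every graph of large clique-width turns
out to contain every small symmetric matrix with even entries. Gadgets made
of twins and pendant vertices then express the resulting linear constraints
as matching counts. We also count perfect matchings in time
$2^{O(k^3\log k)}n^{O(1)}$ on graphs with $k$ twin classes, and deduce that
no other set of the three operations forces the dichotomy for perfect
matchings.
\end{abstract}

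\section{Introduction}\label{sec:intro}

A perfect matching pairs every vertex of a graph with one of its neighbors.
One can be found in polynomial time, and their number can be approximated in
randomized polynomial time. Jerrum, Sinclair, and Vigoda~\cite{JSV04} proved
the latter for bipartite graphs, and it has recently been extended to all
graphs~\cite{OpenAI26,LM26b}. The exact number is $\sharpP$-complete to
compute~\cite{Valiant79}. Among these three tasks, exact counting is
therefore the one whose complexity depends on the structure of the input.

Two general methods exploit such structure. The first uses Pfaffians on
planar graphs~\cite{Kasteleyn61,TemperleyFisher61}. Thilikos and
Wiederrecht~\cite{TW24} determined how far it extends among minor-closed
classes, and proved hardness for all remaining ones. The second is dynamic
programming on graphs of bounded clique-width~\cite{MRAG06,CM16}. It applies
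to dense graphs, and accounts for the tractability of chain graphs,
threshold graphs, cographs, and distance-hereditary graphs.

The limits of the second method have been explored one class at a time.
Okamoto, Uehara, and Uno~\cite{OUU10} proved hardness on chordal and chordal
bipartite graphs. Liu and Meng~\cite{LM26} proved it on monotone, unit
interval, and chordal permutation graphs, which settled the last cases in
the diagram of Dyer and M\"uller~\cite{DM19}. These reductions rely on an
explicit description of the target class. They leave open whether some other
dense class, of unbounded clique-width, supports a third method.

We ask this question for classes that are closed under simple local
operations. Given a vertex $v$, add a new vertex with neighborhood
\[
 N(v)\cup\{v\}\ \ (\text{a \emph{true twin}}),\qquad
 N(v)\ \ (\text{a \emph{false twin}}),\qquad\text{or}\qquad
 \{v\}\ \ (\text{a \emph{pendant vertex}}).
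\]
These three \emph{extensions} generate the connected distance-hereditary
graphs from a single vertex~\cite{BM86}. Permutation, circle, comparability,
and perfect graphs are closed under both kinds of twins. Chordal graphs are
closed under true twins and pendant vertices.

We prove that on all classes with either of these two closure properties,
bounded clique-width is the only reason for tractability. The proof needs no
description of the class. It starts from one arbitrary member of large
clique-width.

\subsection{Main results}\label{sec:results}

For a graph $G$ with vertex weights $w$, the monomer--dimer partition
function~\cite{HL72} is
\[
 Z(G,w)=\sum_{M\text{ a matching of }G}\ \prod_{v\notin V(M)}w(v).
\]
Let $\CPM(\cC)$ and $\CM(\cC)$ be the problems of counting perfect matchings
($w\equiv0$) and all matchings ($w\equiv1$) on a class $\cC$. Let
$\CWM(\cC)$ be the problem in which weights $w(v)\in\{1,\ldots,|V(G)|\}$ are
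part of the input. Call $\cC$ \emph{inflatable} if the vertices of each
member can be colored red and blue so that replacing red vertices by
arbitrary nonempty cliques, and blue vertices by arbitrary nonempty
independent sets, always gives a member. Closure under either kind of twin
implies inflatability. We write $\ETH$ for the counting exponential time
hypothesis~\cite{DHMTW14}, which is implied by the usual one.

\begin{theorem}\label{thm:main}
Assume $\ETH$, and let $\cC$ be any class of graphs. Each of the following
problems is solvable in polynomial time if and only if $\cC$ has bounded
clique-width:
\begin{enumerate}[label=(\roman*)]
\item $\CPM(\cC)$, provided $\cC$ is closed under true twins and at least
one of the other two extensions;
\item $\CM(\cC)$, provided $\cC$ is closed under at least two of the three
extensions;
\item $\CWM(\cC)$, provided $\cC$ is inflatable.
\end{enumerate}
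\end{theorem}

The algorithms are standard, and our contribution is the lower bound. In
(i) and (ii) all graphs are simple and unweighted. The class need not be
hereditary or decidable. If it is recursively enumerable, then (i) and (ii)
hold under the weaker assumption $\mathsf{FPT}\ne\sharpW$
(Corollary~\ref{cor:uniform}).

The hard side of Theorem~\ref{thm:main} cannot be replaced by
$\sharpP$-completeness. Under $\ETH$, there is a hereditary class closed
under all three extensions on which the problems are neither polynomial-time
solvable nor $\sharpP$-hard (Proposition~\ref{prop:intermediate}). Our
reduction does give $\sharpP$-completeness when certain vertex-minors can be
constructed in polynomial time (Corollary~\ref{cor:uniform}).

Our second result is an algorithm. A graph has \emph{neighborhood diversity}
at most $k$ if it arises from a graph with at most $k$ vertices by replacing
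each vertex with a clique or an independent set~\cite{Lampis12}. Dynamic
programming counts its perfect matchings in time $n^{O(k)}$. We remove $k$
from the exponent.

\begin{theorem}\label{thm:fpt}
For $k\ge2$, the perfect matchings of an $n$-vertex graph of neighborhood
diversity at most $k$ can be counted in time $2^{O(k^3\log k)}n^{O(1)}$.
\end{theorem}

This algorithm shows that the closure hypothesis in
Theorem~\ref{thm:main}(i) is the right one.

\begin{theorem}\label{thm:sharp}
There are classes $\cC_1,\cC_2$ of unbounded clique-width on which perfect
matchings can be counted in polynomial time, such that $\cC_1$ is hereditary
and closed under false twins and pendant vertices, and $\cC_2$ is closed
under true twins.
\end{theorem}

Thus, under $\ETH$, a set of extensions forces the dichotomy for perfect
matchings exactly when it contains true twins and one further extension.

\subsection{Impact on the classification of exact counting}
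\label{sec:impact}

Table~\ref{tab:history} places the dichotomy next to the closest earlier
results. We describe three consequences.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}p{.33\linewidth}@{\hspace{.03\linewidth}}p{.62\linewidth}@{}}
\toprule
\textbf{Work}&\textbf{Progress}\\
\midrule
Makowsky et al.~\cite{MRAG06}
& The matching polynomial is computable in polynomial time for bounded
clique-width.\\[.4em]
Curticapean--Marx~\cite{CM16}
& Tight conditional bounds on the class of \emph{all} graphs of clique-width
at most $k$.\\[.4em]
Thilikos--Wiederrecht~\cite{TW24}
& Dichotomy for all minor-closed classes.\\[.4em]
Liu--Meng~\cite{LM26}
& $\sharpP$-completeness on three ordered classes of unbounded
clique-width.\\
\midrule
\textbf{This work}
& Dichotomy, under $\ETH$, for all classes closed under true twins and one
further extension.\\
\bottomrule
\end{tabular}
\caption{Structural results on counting perfect matchings exactly.}
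\label{tab:history}
\end{table}

\subsubsection{Forbidden induced subgraphs and substitution}

The closure properties can be read from a list of forbidden induced
subgraphs. If no forbidden graph has true twins, then adding a true twin
cannot create one. The same holds for false twins, and for pendant vertices
when all forbidden graphs have minimum degree at least two. A hereditary
class closed under substitution is closed under both kinds of twins, unless
all its members are complete or all are edgeless.

\begin{corollary}\label{cor:forbidden}
Assume $\ETH$. Let $\cC$ be a hereditary class closed under substitution, or
the class defined by any set of twin-free forbidden induced subgraphs. Then
$\CPM(\cC)$ is solvable in polynomial time if and only if $\cC$ has bounded
clique-width.
\end{corollary}

For these classes, a proof that the clique-width is unbounded now takes the
place of a counting reduction.

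\subsubsection{Ordered and geometric classes}

Repeating an object in an intersection model creates a true twin. Part (iii)
therefore needs no assumption on the geometry.

\begin{corollary}\label{cor:intersection}
Assume $\ETH$. Let $\mathcal S$ be any family of nonempty sets, and let
$\cC$ consist of the intersection graphs of finite sequences from
$\mathcal S$. Then $\CWM(\cC)$ is solvable in polynomial time if and only if
$\cC$ has bounded clique-width.
\end{corollary}

The three classes of Liu and Meng are each closed under one kind of twin.
They satisfy the hypothesis of (iii), but not that of (i). Their unweighted
hardness theorem and ours are thus independent. Theorem~\ref{thm:sharp}
shows that their theorem does not follow from unbounded clique-width and one
kind of twin alone.

\subsubsection{Modular decomposition}

Adding twins of both kinds to a graph $H$ amounts to substituting cographs
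for its vertices. Our lower bound holds for each host $H$ separately.

\begin{corollary}\label{cor:single}
Assume $\ETH$. For every $c$ there is an $r$ such that, for every graph $H$
of clique-width at least $r$, perfect matchings cannot be counted in time
$O(n^c)$ on the graphs obtained by substituting cographs into $H$.
\end{corollary}

By Theorem~\ref{thm:fpt}, substituting only cliques and independent sets
gives an exponent independent of $H$. In parameterized terms, counting
perfect matchings is fixed-parameter tractable for neighborhood diversity,
and $\sharpW$-hard for modular-width~\cite{GLO13}
(Corollary~\ref{cor:uniform}).

\subsection{A lifting approach to unbounded width}\label{sec:methods}

The available structure theorem for large clique-width is the grid theorem
of Geelen, Kwon, McCarty, and Wollan~\cite{GKMW23}. It produces any
prescribed circle graph as a vertex-minor. There are two obstacles to using
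it. First, a vertex-minor is obtained by local complementations, which
preserve neither the class nor the number of perfect matchings. Second, the
host graph can be arbitrarily large compared with its vertex-minor. A
superpolynomial lower bound therefore requires each vertex of the minor to
carry many bits, while local complementation is linear algebra over $\FF_2$
and carries only one.

We work with an intermediate problem, $\SumE$. Each vertex of a graph $H$
holds a residue modulo $q=2^r$, and imposes a constraint on its own residue
and the sum of those of its neighbors. For $q=2$, local complementation is a
change of coordinates at each vertex. This is the viewpoint of Bouchet's
isotropic systems~\cite{Bouchet88}. The same coordinate changes make sense
modulo $2^r$, but they yield the desired adjacency matrix only up to an
uncontrolled even error in every entry.

We choose a vertex-minor that can correct this error. A \emph{switchboard}
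has independent terminals, together with a relay for each terminal and each
pair of terminals. Edges between relays are unrestricted, so some
switchboard of each order is a circle graph. Each relay contributes one
parameter, and to first order these parameters move the matrix on the
terminals in all symmetric directions. Hensel lifting then produces
\emph{any} symmetric matrix with even entries. The terminals can
consequently be wired into an arbitrary constraint system over a large
domain (Section~\ref{sec:lift}).

It remains to express $\SumE$ through matchings. We reduce it to finding the
distribution of the single statistic $\sum_{uv\in E(H)}\xi_u\xi_v$ under
product weights (Section~\ref{sec:quad}). The moments of this statistic are
linear combinations of perfect-matching counts in blow-ups of $H$. Modulo a
prime $p$, we build a gadget at each vertex that supplies the required
coefficients, so that one query evaluates an entire combination
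(Sections~\ref{sec:bags} and~\ref{sec:reduction}). The gadgets use the bag
merges of Liu and Meng~\cite[Section~12]{LM26}. They also use the clique
probe of~\cite[Section~10.2]{LM26}, which is interpolated there to size
$-1$. Here a clique of size $p-1$ plays that role.

\subsection{Further context}

Theorem~\ref{thm:main} has the same form as the classifications of
homomorphism problems by Grohe~\cite{Grohe07} and by Dalmau and
Jonsson~\cite{DJ04}. There, too, a grid theorem converts unbounded width
into a parameterized lower bound. For classes closed under vertex-minors, a
dichotomy already follows from~\cite{LM26,GKMW23}, since such a class has
bounded clique-width or contains all permutation graphs. Hodges and
Yin~\cite{HY26} recently gave a single-query hardness proof for permanents
of interval matrices. We know of no earlier lower bound for counting
matchings that applies to an arbitrary host of large clique-width.

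The construction has analogues in quantum information, although the proofs
do not use them. Rank-width controls the classical simulation of graph
states~\cite{VDVB07}, and our use of integers to represent residues
resembles the encoding of Gottesman, Kitaev, and Preskill~\cite{GKP01}.
Designing a separate instance for each prime is a method of Brightwell and
Winkler~\cite{BW91}. The relation between joins and products in
Section~\ref{sec:bags} is a form of Godsil's Hermite
duality~\cite{Godsil81}. The recurrence behind Theorem~\ref{thm:fpt} comes
from Lipshitz's argument for diagonals of D-finite series~\cite{Lipshitz88}.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation and states the results we use.
Sections~\ref{sec:lift} and~\ref{sec:quad} contain the algebraic part of the
reduction, and Section~\ref{sec:bags} builds the gadgets.
Section~\ref{sec:reduction} proves Theorem~\ref{thm:main}.
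Section~\ref{sec:fpt} proves Theorems~\ref{thm:fpt} and~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and classes are closed under isomorphism. A
class is \emph{hereditary} if it is closed under induced subgraphs. We write
$A_H$ for the adjacency matrix of $H$ and $\PM(H)$ for its number of perfect
matchings. Put $\NN=\{0,1,\ldots\}$, $[n]=\{0,\ldots,n-1\}$,
$\ZZ_q=\ZZ/q\ZZ$, and $(a)_j=a(a-1)\cdots(a-j+1)$. An algorithm for a class
need only be correct and efficient on its members.

\subsection{Width parameters and vertex-minors}

A \emph{$k$-expression} builds a graph with labels in $[k]$ from single
vertices. Its operations are disjoint union, renaming a label, and adding
all edges between two distinct labels. The \emph{clique-width} $\cw(G)$ is
the least $k$ for which $G$ has a $k$-expression. For \emph{rank-width}
$\rw(G)$, place the vertices at the leaves of a subcubic tree. Each tree
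edge defines a cut, and $\rw(G)$ is the minimum over such trees of the
largest $\FF_2$-rank of a cut matrix.

\begin{theorem}[Oum and Seymour~\cite{OS06}]\label{thm:os}
Every graph satisfies $\rw(G)\le\cw(G)\le2^{\rw(G)+1}-1$. An expression with
$2^{O(\rw(G)+1)}$ labels can be found in time
$\varphi(\rw(G))\,|V(G)|^{O(1)}$ for a computable function $\varphi$.
\end{theorem}

\emph{Local complementation} at $v$ complements the subgraph induced by
$N(v)$. A \emph{vertex-minor} of $H$ is an induced subgraph of a graph
obtained from $H$ by local complementations. A \emph{circle graph} is the
intersection graph of chords of a circle.

\begin{theorem}[Geelen, Kwon, McCarty, and Wollan~\cite{GKMW23}]
\label{thm:grid}
For every circle graph $\Gamma$ there is an integer $r$ such that every
graph of rank-width at least $r$ has a vertex-minor isomorphic to $\Gamma$.
\end{theorem}

For our examples we need some elementary facts. Taking a vertex-minor does
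not increase rank-width~\cite{Oum05}, and deleting a vertex lowers it by at
most one. An extension of $G$, or the addition of an isolated vertex, gives
rank-width at most $\max\{1,\rw(G)\}$: place the new leaf next to the
extended vertex. Finally, a graph is a vertex-minor of each of its
subdivisions, by complementing at and then deleting each subdividing vertex.

The next bound is the dynamic program of~\cite{MRAG06,CM16}, with vertex
weights included.

\begin{proposition}\label{prop:upper}
There is a nondecreasing function $\beta$ and an algorithm that computes
$Z(G,w)$ in time $n^{\beta(\rw(G))}$, for graphs with $n\ge2$ vertices and
weights in $\{0,\ldots,n\}$.
\end{proposition}

\begin{proof}
Find a $k$-expression by Theorem~\ref{thm:os}. We may assume that no edge is
added twice~\cite{CO00}. For the graph $G'$ built by a subexpression, store
\[
 \sum_{U\subseteq V(G')}Z(G'-U,w)\prod_{v\in U}x_{\mathrm{label}(v)}.
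\]
A single vertex $v$ with label $i$ gives $x_i+w(v)$. Disjoint union
multiplies these polynomials, and renaming substitutes one variable for
another. Joining labels $i,j$ applies
$\sum_r\partial_i^r\partial_j^r/r!$, where $r$ counts the new edges in the
matching. Each step takes time $n^{O(k)}$, and the answer is the final
constant term.
\end{proof}

\subsection{Counting complexity and the source problem}

The hypothesis $\ETH$ states that, for some $\delta>0$, no deterministic
algorithm counts the satisfying assignments of $3$-CNF formulas on $\nu$
variables in time $O(2^{\delta\nu})$~\cite{DHMTW14}. Counting $k$-cliques,
with parameter $k$, is $\sharpW$-complete~\cite{FG04}. All hardness claims
refer to Turing reductions.

A \emph{constraint system} consists of a domain $[n]$, with $n$ in unary, a
set of variables, and a set of constraints. Each constraint lists the
allowed values of at most three distinct variables. The \emph{order} of the
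system is the number of variables plus the number of constraints. Our source
problem is to count its satisfying assignments.

\subsection{Blow-ups, bags, and signatures}

Let $H=(V,E)$ and $m\in\NN^V$. The \emph{blow-up} $H[m]$ replaces each $v$
by an independent set of size $m_v$, and each edge by a complete bipartite
graph. Put
\[
 Q_H(\xi)=\sum_{uv\in E}\xi_u\xi_v.
\]
Suppose that integers $n_e\ge0$ satisfy $\sum_{e\ni v}n_e=m_v$ for all $v$.
Then $H[m]$ has $\prod_vm_v!/\prod_en_e!$ perfect matchings with $n_e$ edges
over each $e$. Hence
\begin{equation}\label{eq:egf}
 \sum_{m\in\NN^V}\PM(H[m])\prod_{v}\frac{\xi_v^{m_v}}{m_v!}=\exp Q_H(\xi).
\end{equation}
For polynomials $f_v(x)$, $v\in V$, define the multilinear expression
\[
 \langle f_v\rangle_H=\sum_{m\in\NN^V}\PM(H[m])\prod_v[x^{m_v}]f_v.
\]

A \emph{bag} is a vertex-weighted graph $B$ with a nonempty set $\act(B)$ of
\emph{active} vertices. Its \emph{signature} is
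\[
 f_B(x)=\sum_{U\subseteq\act(B)}Z(B-U,w)\,x^{|U|}.
\]
A single vertex of weight $w$ has signature $x+w$. Given disjoint bags
$B_v$, the weighted graph $H\{B_v\}$ is their union together with all edges
between $\act(B_u)$ and $\act(B_v)$ for $uv\in E$. Group its matchings by
the sets of vertices matched outside their own bags. This gives
\begin{equation}\label{eq:assembly}
 Z(H\{B_v\},w)=\langle f_{B_v}\rangle_H.
\end{equation}

Two bags $B,B'$ with signatures $f,g$ can be merged in three ways. These are
the merges of~\cite[Section~12]{LM26}, here with weights. Write
$\partial=d/dx$.
\begin{equation}\label{eq:merges}
\begin{array}{l|l|l|l}
 \text{type}&\text{new edges}&\text{active set}&\text{signature}\\\hline
 \opF\ (\text{false twin})&\text{none}&\act(B)\cup\act(B')&fg\\
 \opT\ (\text{true twin})&\act(B)\times\act(B')&\act(B)\cup\act(B')
   &f\star g:=\sum_r(\partial^rf)(\partial^rg)/r!\\
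 \opP\ (\text{pendant})&\act(B)\times\act(B')&\act(B)&g(\partial)f
\end{array}
\end{equation}
To verify the last column, suppose a matching uses $r$ new edges. Choosing
their ends in $B$ contributes $\partial^rf/r!$, and there are $r!$ ways to
pair the ends. Choosing their ends in $B'$ contributes $\partial^rg/r!$ for
type $\opT$, and the constant term $[x^r]g$ of this polynomial for
type $\opP$.

\begin{lemma}\label{lem:closure}
If every $B_v$ is built from single vertices by merges from a given set of
types, then $H\{B_v\}$ is obtained from $H$ by extensions of those types.
\end{lemma}

\begin{proof}
Suppose $B_v$ is a merge of $B$ and $B'$. Extend $H$ at $v$ by a vertex $v'$
of the same type, and place $B$ at $v$ and $B'$ at $v'$. The assembled graph
is unchanged, and the number of merges drops by one. Apply induction.
\end{proof}

\section{SumEval and lifted vertex-minors}\label{sec:lift}

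\subsection{Constraints on neighborhood sums}

Let $q=2^r\ge2$. For a matrix $A\in\ZZ_q^{V\times V}$ and relations
$\cR_v\subseteq\ZZ_q^2$, put
\[
 \sol(A;\cR)=\#\{x\in\ZZ_q^V:(x_v,(Ax)_v)\in\cR_v\text{ for all }v\in V\}.
\]

\begin{definition}
An instance of $\SumE$ consists of a graph $H$, a power of two $q\ge2$ in
unary, and the relations $\cR_v$. The output is $\sol(A_H;\cR)$.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $H'$ arise from $H=(V,E)$ by a given sequence of local complementations.
In polynomial time one can compute a symmetric matrix $\widetilde A$ over
$\ZZ_q$ and matrices $S_v\in\mathrm{SL}_2(\ZZ_q)$ such that
$\widetilde A\equiv A_{H'}\pmod 2$ and
\[
 \sol(\widetilde A;\cR)=\sol\bigl(A_H;(S_v^{-1}\cR_v)_{v\in V}\bigr)
 \qquad\text{for all }\cR.
\]
\end{lemma}

\begin{proof}
For a square matrix $A$, let $\Lambda(A)=\{(x,y):y=Ax\}$, viewed as a set of
families of pairs $(x_v,y_v)$. First work over $\FF_2$. Let $A$ be an
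adjacency matrix with column $a$ at $v$. Local complementation at $v$ gives
$A'=A+aa^{\mathsf T}+\diag(a)$. Apply the maps
\begin{equation}\label{eq:local-maps}
 (x_v,y_v)\mapsto(x_v+y_v,y_v),\qquad
 (x_u,y_u)\mapsto(x_u,x_u+y_u)\quad(u\in N(v)).
\end{equation}
They send $(x,y)\in\Lambda(A)$ to $x'=x+y_ve_v$ and $y'=y+\diag(a)x$. Since
$a^{\mathsf T}x=y_v$ and $A'e_v=a$, we have
\[
 A'x'=y+y_va+\diag(a)x+y_va=y'.
\]
So the maps send $\Lambda(A)$ bijectively onto $\Lambda(A')$.

The maps in~\eqref{eq:local-maps} have integer entries and determinant one.
Compose them over $\ZZ_q$ along the given sequence. This gives a matrix
$S_v$ at each vertex. Let $S$ be their direct sum. Then
\[
 S\Lambda(A_H)=\{(Xx,Yx):x\in\ZZ_q^V\}
\]
for explicit matrices $X,Y$. Modulo two, this set is $\Lambda(A_{H'})$. Thus
$X$ is surjective modulo two, so its determinant is odd and it is invertible
over $\ZZ_q$. With $\widetilde A=YX^{-1}$, we obtain
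$S\Lambda(A_H)=\Lambda(\widetilde A)$ and $\widetilde A\equiv A_{H'}\pmod2$.
The identity for $\sol$ follows.

Finally, consider the bilinear form $\sum_v(x_vy'_v-y_vx'_v)$. It vanishes
on $\Lambda(A)$ exactly when $A$ is symmetric. It is preserved by $S$,
because each $S_v$ has determinant one. Hence $\widetilde A$ is symmetric.
\end{proof}

\subsection{Switchboards and Hensel lifting}

\begin{definition}
A \emph{$t$-switchboard} is a graph consisting of an independent set $T$ of
$t$ \emph{terminals} and a set $R$ of \emph{relays}. There is one relay for
each $J\subseteq T$ with $1\le|J|\le2$, and its neighborhood in $T$ is $J$.
Edges between relays are arbitrary. A \emph{$t$-switchboard model} in $H$ is
a sequence of local complementations, together with sets $T,R$ that induce a
$t$-switchboard in the resulting graph.
\end{definition}

\begin{lemma}\label{lem:switchboard}
For every $t$, each graph of sufficiently large clique-width has a
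$t$-switchboard model.
\end{lemma}

\begin{proof}
Choose $t$ disjoint closed arcs on a circle, and join the two ends of each
arc by a chord. These chords do not cross, and are the terminals. For each
pair of arcs, add a chord between their interiors. For each single arc, add
a chord from its interior to a point outside all the arcs. Use distinct
endpoints throughout. A new chord crosses exactly the terminals of the arcs
in which it ends. The resulting circle graph is a $t$-switchboard, so
Theorems~\ref{thm:os} and~\ref{thm:grid} apply.
\end{proof}

\begin{proposition}\label{prop:universal}
Suppose we are given $H$, a $t$-switchboard model in $H$ with terminal set
$T$, a symmetric matrix $K\in(2\ZZ_q)^{T\times T}$, and relations
$(\cR_i)_{i\in T}$. In polynomial time one can construct relations $\cR'$ on
$V(H)$ with $\sol(A_H;\cR')=\sol(K;\cR)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift}, it suffices to construct such relations for
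$\widetilde A$ in place of $A_H$. Write the restriction of $\widetilde A$ to
$T\cup R$ as
\[
 \begin{pmatrix}C&U\\U^{\mathsf T}&D\end{pmatrix}.
\]
Here $C,D$ are symmetric and $C\equiv0\pmod2$. The column of $U$ at relay
$J$ is congruent modulo two to the indicator vector $u_J$ of $J$.

Let $\tau=\diag(\tau_J)_{J\in R}$ have even entries, and write
$y=\widetilde Ax$. Impose $\cR_i$ at each terminal $i$, impose
$x_J=\tau_Jy_J$ at each relay $J$, and impose $x_v=0$ at all other vertices.
The relay conditions say that $(I-\tau D)x_R=\tau U^{\mathsf T}x_T$. The
matrix $\tau D$ is nilpotent over $\ZZ_q$. Hence each $x_T$ determines a
unique $x_R$, and then $y_T=K(\tau)x_T$, where
\begin{equation}\label{eq:response}
 K(\tau)=C+U\bigl(\tau+\tau D\tau+\tau D\tau D\tau+\cdots\bigr)U^{\mathsf T}.
\end{equation}
The sum is finite and symmetric. The number of solutions is therefore
$\sol(K(\tau);\cR)$, and we must choose $\tau$ so that $K(\tau)=K$.

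For $\tau=0$ we have $K(\tau)\equiv K\pmod2$. Suppose that
$K(\tau)\equiv K\pmod{2^j}$, where $1\le j<r$. The matrices
$u_Ju_J^{\mathsf T}$ form a basis of the symmetric matrices over $\FF_2$:
the pairs supply the off-diagonal entries, and the singletons correct the
diagonal. We can thus find $\delta\in\{0,1\}^R$ with
\[
 K-K(\tau)\equiv2^j\sum_J\delta_Ju_Ju_J^{\mathsf T}
 \equiv2^jU\diag(\delta)U^{\mathsf T}\pmod{2^{j+1}}.
\]
Replace $\tau$ by $\tau+2^j\diag(\delta)$, which is again even. The term
of~\eqref{eq:response} that is linear in $\tau$ changes by the displayed
amount. Every later term has at least two even factors, so it changes by a
multiple of $2^{j+1}$. The congruence now holds modulo $2^{j+1}$. After
$r-1$ steps we have $K(\tau)=K$.
\end{proof}

\begin{corollary}\label{cor:csp}
Given $H$, a $t$-switchboard model in $H$, and a constraint system of order
at most $t$, one can construct in polynomial time a $\SumE$ instance on $H$
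whose value is the number of satisfying assignments.
\end{corollary}

\begin{proof}
Let $[n]$ be the domain, and let $q$ be the least power of two with
$q\ge2n^3$. Give each variable and each constraint its own terminal. For a
constraint $c$ on variables $i_0,\ldots,i_{s-1}$, put
$K_{c,i_j}=K_{i_j,c}=2n^j$. All other entries of $K$ are zero. At a variable
use the relation $[n]\times\ZZ_q$, and at an unused terminal use
$\{0\}\times\ZZ_q$. At $c$ use
\[
 \{0\}\times\Bigl\{2\sum_{j<s}n^ja_j:(a_0,\ldots,a_{s-1})
   \text{ is allowed by }c\Bigr\}.
\]
Since $s\le3$, distinct tuples in $[n]^s$ give distinct residues. Thus
$\sol(K;\cR)$ counts the satisfying assignments. Apply
Proposition~\ref{prop:universal}.
\end{proof}

\section{From neighborhood sums to one quadratic form}\label{sec:quad}

An instance of $\SumE$ involves one linear equation per vertex. We combine
them into a single integer statistic.

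\begin{definition}
An instance of $\QuadE$ consists of a graph $H=(V,E)$, an integer $N\ge1$ in
unary, and functions $g_v:[N]\to\NN$ with values in binary. The output is
the list of coefficients of
\[
 \Phi_H(s)=\sum_{a\in[N]^V}s^{Q_H(a)}\prod_{v\in V}g_v(a_v).
\]
\end{definition}

\begin{lemma}\label{lem:quad}
There is a polynomial-time Turing reduction from $\SumE$ to $\QuadE$ in
which every query has the same graph as the input.
\end{lemma}

\begin{proof}
Write $A=A_H$, and identify $\ZZ_q$ with $[q]$. Let $\Omega$ be the set of
triples $(x,y,z)\in([q]^V)^3$ with $(x_v,y_v)\in\cR_v$ for all $v$. Let
$n_j$ count those with $z^{\mathsf T}(Ax-y)\equiv j\pmod q$.

Fix $x,y$. The map $z\mapsto z^{\mathsf T}(Ax-y)$ is a homomorphism
$\ZZ_q^V\to\ZZ_q$. If $Ax\equiv y$, it is zero. Otherwise its image is a
nontrivial subgroup and contains $q/2$, so the fibers over $0$ and $q/2$
have equal size. Consequently
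\begin{equation}\label{eq:orthogonality}
 n_0-n_{q/2}=q^{|V|}\sol(A;\cR).
\end{equation}

Put $b=q^2|V|^2$ and $N=qb$. For an integer $\lambda\ge0$ and $x,z\in[q]$,
define
\[
 g_v(x+bz)=\sum_{y:\,(x,y)\in\cR_v}\lambda^{zy},
\]
and let $g_v$ vanish elsewhere on $[N]$. The oracle returns
\[
 \sum_{(x,y,z)\in\Omega}s^{Q_H(x+bz)}\lambda^{z^{\mathsf T}y}.
\]
This has degree less than $q^2|V|$ in $\lambda$. The samples
$\lambda=0,\ldots,q^2|V|$ therefore determine it as a polynomial in both
variables, and their weights have polynomial bit length. Over the integers,
\[
 Q_H(x+bz)=Q_H(x)+b\,z^{\mathsf T}Ax+b^2Q_H(z),
 \qquad 0\le Q_H(x),\ z^{\mathsf T}Ax<b.
\]
So the exponent of $s$ determines $z^{\mathsf T}Ax$, and the exponent of
$\lambda$ is $z^{\mathsf T}y$. We can read off $n_0$ and $n_{q/2}$ and
apply~\eqref{eq:orthogonality}.
\end{proof}

\section{Programming bags modulo a prime}\label{sec:bags}

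\subsection{Truncated signatures}

Fix an odd prime $p$, and put $\Ap=\FF_p[x]/(x^p)$.

\begin{lemma}\label{lem:truncate}
For integer polynomials $f_v$, the residue of $\langle f_v\rangle_H$ modulo
$p$ depends only on their images in $\Ap$. The three operations
in~\eqref{eq:merges} are well defined on $\Ap$.
\end{lemma}

\begin{proof}
The symmetric group on the $m_v$ copies of $v$ acts freely on the perfect
matchings of $H[m]$, since the copies have distinct partners outside this
set. Thus $p\mid\PM(H[m])$ whenever some $m_v\ge p$. This proves the first
assertion.

The ideal $(p,x^p)$ of $\ZZ[x]$ is preserved by $\partial$, and
$\partial^p\equiv0\pmod p$. This handles $g(\partial)f$. For $f\star g$, note
that $\partial^rg/r!$ has integer coefficients. So $f\star g$ lies in the
ideal whenever $f$ does, and $\star$ is commutative.
\end{proof}

A bag \emph{realizes} $f\in\Ap$ if its signature equals $cf$ in $\Ap$ for a
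known $c\in\FF_p^\times$. All merges are bilinear, so these scalars simply
multiply. A \emph{toolkit} specifies the allowed vertex weights and merge
types. We use the following seven.
\[
\begin{array}{l|l|l}
 \text{problem}&\text{vertex weights}&\text{merge types}\\\hline
 \CPM&\text{all zero}&\{\opT,\opF\}\text{ or }\{\opT,\opP\}\\
 \CM&\text{all one}&\{\opF,\opP\}\text{ or }\{\opT,\opF\}
      \text{ or }\{\opT,\opP\}\\
 \CWM&\text{from $1$ to the size of the bag}&\{\opF\}\text{ or }\{\opT\}
\end{array}
\]
Call an element of $\Ap$ \emph{even} if it is a polynomial in $x^2$.

\begin{proposition}\label{prop:program}
Fix a toolkit. For each even $f\in\Ap$ there is at most one $\alpha\in\FF_p$
for which the toolkit does not realize $f+\alpha$ by our construction. This
exceptional value, and a bag with $O(p^5)$ vertices for any other value, can
be computed in time polynomial in $p$.
\end{proposition}

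In each case we first realize enough polynomials of the form $1+\gamma u$,
and then multiply them.

\begin{lemma}\label{lem:products}
Let $u\in\Ap$ satisfy $u^{d+1}=0$, where $1\le d<p$. Let
$\gamma_1,\ldots,\gamma_d\in\FF_p^\times$ be distinct. Every element of
$1+u\FF_p[u]$ equals $\prod_{i}(1+\gamma_iu)^{e_i}$ for some
$e_i\in\{1,\ldots,p\}$, which can be found in time polynomial in $p$.
\end{lemma}

\begin{proof}
It suffices to work in $\FF_p[U]/(U^{d+1})$ and then substitute $U=u$. The
logarithm and exponential series in degrees at most $d$ have denominators
prime to $p$. Hence the truncated logarithm is an isomorphism from the
multiplicative group $1+(U)$ to the additive group $(U)$. The coefficient of
$U^a$ in the logarithm of the product is
$(-1)^{a-1}a^{-1}\sum_ie_i\gamma_i^a$. The matrix
$(\gamma_i^a)_{1\le a,i\le d}$ is invertible, so we can solve for the $e_i$
modulo $p$.
\end{proof}

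\subsection{Cliques exchange the merge operations}

Put $h=(p-1)/2$. Define a linear operator $W$ on $\ZZ[x]$ by
\[
 Wx^n=\sum_a\binom n{2a}(2a-1)!!\,x^{n-2a},
\]
where $(-1)!!=1$. For $n\ge1$, this is the signature of the clique $K_n$
with all vertices active and of weight zero. A $\opT$-merge of two cliques
is a clique, so bilinearity gives
\begin{equation}\label{eq:wick}
 W(fg)=Wf\star Wg.
\end{equation}
Define
\[
 \varepsilon(x)=\sum_{a=0}^h\frac{(-x^2/2)^a}{a!}\in\Ap.
\]

\begin{lemma}\label{lem:clique}
The weight-zero clique $K_{p-1}$ realizes $\varepsilon$. For $f,g\in\Ap$,
\begin{align}
 Wf&=\varepsilon(\partial)^{p-1}f=\varepsilon(\partial)^{-1}f,
   \label{eq:W}\\
 \partial f&=\varepsilon^{p-1}\cdot\bigl((\varepsilon f)\star x\bigr),
   \label{eq:simulate-derivative}\\
 fg&=\varepsilon(\partial)\,(Wf\star Wg).\label{eq:simulate-product}
\end{align}
\end{lemma}

\begin{proof}
The coefficient of $x^{2a}$ in $Wx^{p-1}$ is $\binom{p-1}{2a}(p-2-2a)!!$.
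Modulo $p$, the binomial coefficient is one, and
\[
 (p-2)!!=(p-2)(p-4)\cdots(p-2a)\,(p-2-2a)!!\equiv(-2)^aa!\,(p-2-2a)!!.
\]
So the signature is $(p-2)!!\,\varepsilon$, and $(p-2)!!$ is a unit.

In $\Ap$ we have $\varepsilon^p=1$ and
$\varepsilon^{-1}=\sum_{a\le h}(x^2/2)^a/a!$. The terms with $a>h$ in the
definition of $W$ are divisible by $p$. For $a\le h$, we have
$\binom n{2a}(2a-1)!!=(n)_{2a}/(2^aa!)$. Hence
$W\equiv\sum_{a\le h}(\partial^2/2)^a/a!$. Since $\partial^p=0$, we may
substitute $\partial$ for $x$ in identities of $\Ap$. This
proves~\eqref{eq:W}, and~\eqref{eq:simulate-product} then follows
from~\eqref{eq:wick}.

Finally, $\partial\varepsilon=-x\varepsilon$ in $\Ap$, and
$g\star x=xg+\partial g$ for every $g$. Therefore
$(\varepsilon f)\star x=\varepsilon\,\partial f$, which
gives~\eqref{eq:simulate-derivative}.
\end{proof}

\subsection{The seven toolkits}

\begin{proof}[Proof of Proposition~\ref{prop:program}]
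\emph{Weight zero.}
A single vertex realizes $x$. Both toolkits contain $\opT$, so both realize
$\varepsilon$. With $\{\opT,\opF\}$, products are available
and~\eqref{eq:simulate-derivative} supplies $\partial$. With
$\{\opT,\opP\}$, a pendant merge with a single vertex applies $\partial$,
and one with $K_{p-1}$ applies $\varepsilon(\partial)$.
Then~\eqref{eq:W} and~\eqref{eq:simulate-product} supply products. In either
case we can perform each of $fg$, $f\star g$, and $\partial f$ using one
copy of each operand and $O(p^2)$ additional vertices.

For $1\le c\le h$, a sequence of $O(p)$ such operations realizes
\[
 \partial^{c-1}(x^c\star x)=\partial^{c-1}(x^{c+1}+cx^{c-1})
 =c!\Bigl(1+\frac{c+1}2x^2\Bigr).
\]
The values $(c+1)/2$ are distinct and nonzero. Apply
Lemma~\ref{lem:products} with $u=x^2$ and $d=h$. It realizes every even
element with nonzero constant term as a product of at most $p^2$ of these
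factors. This takes $O(p^3)$ operations and $O(p^5)$ vertices. The
exceptional value is $\alpha=-f(0)$.

\smallskip\noindent
\emph{Weight one, with $\opF$ available.}
A single vertex realizes $z=1+x$, and $z^p=1$ in $\Ap$. A pendant merge with
a single vertex applies $1+\partial$. For $1\le c\le p$,
\[
 z^{p+1-c}\cdot(1+\partial)z^c=z+c,\qquad
 z^{p+1-c}\cdot(z^c\star z)=z^2+c.
\]
Thus $\{\opF,\opP\}$ realizes $u+a$ for all $a\in\FF_p$ with $u=x$, and
$\{\opT,\opF\}$ does so with $u=x^2+2x$. Each of these bags has $O(p)$
vertices. In both cases $u^p=0$ and $\FF_p[u]=\Ap$. By
Lemma~\ref{lem:products} with $d=p-1$, every element of $\Ap$ with nonzero
constant term is realized with $O(p^3)$ vertices. Again the exceptional
value is $-f(0)$.

\smallskip\noindent
\emph{Input weights, with $\opF$.}
A vertex of weight $a\in\{1,\ldots,p-1\}$ realizes $1+x/a$. Apply
Lemma~\ref{lem:products} with $u=x$ and $d=p-1$. Every element with nonzero
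constant term is realized by an independent set with between $p-1$ and $p^2$
vertices. In particular, the weights do not exceed the size of the bag.

\smallskip\noindent
\emph{The remaining two toolkits.}
These are $\{\opT,\opP\}$ with weight one and $\{\opT\}$ with input weights.
Take the construction above for $\{\opF,\opP\}$ or $\{\opF\}$, respectively,
and replace every $\opF$-merge by a $\opT$-merge. The operator $W$ fixes the
signature $x+w$ of a single vertex, commutes with $1+\partial$, and
satisfies~\eqref{eq:wick}. By induction on the construction, the replacement
changes a signature $g$ into $Wg$. We can therefore realize $f+\alpha$
whenever $W^{-1}(f+\alpha)=W^{-1}f+\alpha$ has nonzero constant term. This
excludes one value of $\alpha$.
\end{proof}

\section{The counting reduction}\label{sec:reduction}

\subsection{Recovering a distribution from matching counts}

\begin{proposition}\label{prop:moments}
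Given a $\QuadE$ instance on $H$ and a toolkit for each vertex, one can
solve the instance in polynomial time using oracle queries
$Z(H\{B_v\},w)$, where each $B_v$ is built from the toolkit of $v$.
\end{proposition}

\begin{proof}
Let $H=(V,E)$ and $e=|E|$. An isolated vertex $v$ contributes the factor
$\sum_ag_v(a)$ to $\Phi_H$. It therefore suffices to assume $e\ge1$ and to
compute the polynomial $\Phi^\circ$ of the instance without isolated
vertices. We nevertheless keep these vertices in all queries. Set
\[
 L=3eN^2,\qquad M=4eL^2,\qquad \Delta=4M|V|.
\]
We compute $\Phi^\circ$ modulo an arbitrary prime $p>\Delta+2$, in time
polynomial in $p$ and the input length. The coefficients of $\Phi^\circ$
have polynomial bit length. Chinese remaindering over polynomially many
primes of polynomial magnitude then recovers them.

\smallskip\noindent
\emph{Symmetric weights.}
Let $\Xi=\{0\}\cup\{\pm(L+a):a\in[N]\}$. Define $\omega_v:\Xi\to\FF_p$ by
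$\omega_v(\pm(L+a))=g_v(a)$, leaving $\omega_v(0)$ to be chosen. Put
\[
 f_v(x)=\sum_{m=0}^{4M}\Bigl(\sum_{\xi\in\Xi}\omega_v(\xi)\xi^m\Bigr)
   \frac{x^m}{m!}.
\]
This polynomial is even and has degree less than $p$. The value
$\omega_v(0)$ affects only its constant term
$\alpha_v=\sum_\xi\omega_v(\xi)$. For each $\lambda\in\{0,\ldots,\Delta\}$,
Proposition~\ref{prop:program} realizes $f_v(\lambda x)$ for all but one
choice of $\alpha_v$. Since $p>\Delta+2$, we can choose a nonzero $\alpha_v$
that works for all these $\lambda$ at once.

\smallskip\noindent
\emph{Moments.}
By~\eqref{eq:assembly} and Lemma~\ref{lem:truncate}, one query gives
$\langle f_v(\lambda x)\rangle_H\in\FF_p$ for each such $\lambda$. This is a
polynomial in $\lambda$ of degree at most $\Delta$, so we can interpolate
it. For $i\le2M$, the truncation of $f_v$ does not affect the coefficient of
$\lambda^{2i}$. By the part of~\eqref{eq:egf} of degree $2i$, this
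coefficient is
\[
 \frac1{i!}\sum_{\xi\in\Xi^V}Q_H(\xi)^i\prod_v\omega_v(\xi_v).
\]
On $\Xi^V$ we have $|Q_H(\xi)|\le e(L+N)^2\le M$. For each integer $j$ with
$|j|\le M$, let
\[
 \rho(j)=\sum_{\xi:\,Q_H(\xi)=j}\ \prod_v\omega_v(\xi_v)\in\FF_p,
\]
where the condition $Q_H(\xi)=j$ is an equality of integers. We know
$\sum_j\rho(j)j^i$ for $0\le i\le2M$. The $2M+1$ nodes $j$ are distinct
modulo $p$, so a Vandermonde system determines $\rho$.

\smallskip\noindent
\emph{Removing the signs.}
Call $\xi$ \emph{aligned} if $\xi_u\xi_v>0$ on every edge. In that case,
write $|\xi_v|=L+a_v$ at the nonisolated vertices. Then
\[
 Q_H(\xi)\ge eL^2,\qquad Q_H(\xi)\equiv Q_H(a)\pmod L,
 \qquad 0\le Q_H(a)<L.
\]
If $\xi$ is not aligned, then $N/L\le1/(3e)$ gives
\[
 Q_H(\xi)\le(e-1)(L+N)^2\le(e-1)(1+1/e)L^2<eL^2.
\]
An aligned vector has one free sign on each of the $\kappa$ components that
contain an edge, and is unrestricted at isolated vertices. Hence, for
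$i\in[L]$,
\[
 \sum_{\substack{j\ge eL^2\\ j\equiv i\ (\mathrm{mod}\ L)}}\rho(j)
 =2^\kappa\Bigl(\prod_{v\text{ isolated}}\alpha_v\Bigr)[s^i]\Phi^\circ(s)
 \qquad\text{in }\FF_p.
\]
The prefactor is known and nonzero, and $\deg\Phi^\circ<L$. This determines
$\Phi^\circ$ modulo $p$.
\end{proof}

Composing Corollary~\ref{cor:csp}, Lemma~\ref{lem:quad}, and
Proposition~\ref{prop:moments} gives the full simulation.

\begin{theorem}\label{thm:simulation}
There is a polynomial-time oracle algorithm with the following behavior. Its
input is a graph $H$, a $t$-switchboard model in $H$, a toolkit for each
vertex, and a constraint system of order at most $t$. Its output is the
number of satisfying assignments. Every query is a value $Z(H\{B_v\},w)$
with bags built from the given toolkits.
\end{theorem}

The degree of this polynomial is an absolute constant. In particular, it
does not depend on $H$ or $t$.

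\subsection{The dichotomy}

\begin{proposition}\label{prop:host}
Assume $\ETH$. For every $c\ge1$ there is an $r$ with the following
property. Let $H$ have clique-width at least $r$, and assign a toolkit to
each vertex. Then $Z$ cannot be computed in time $O(n^c)$ on the $n$-vertex
weighted graphs $H\{B_v\}$ built from these toolkits.
\end{proposition}

\begin{proof}
Let $k\ge3$, to be chosen below, and put $t=k+\binom k3$. Choose $r$ for
this $t$ by Lemma~\ref{lem:switchboard}. Suppose that some $H$ of
clique-width at least $r$ admits an algorithm as in the statement. We
hardwire $H$, its toolkits, and a $t$-switchboard model into an algorithm
for counting satisfying assignments.

Take a $3$-CNF formula on $\nu$ variables. Adding fewer than $k$ unused
variables multiplies the count by a known power of two, so assume $k\mid\nu$.
Split the variables into $k$ equal groups, and regard each group as one
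variable with a domain of size $2^{\nu/k}$. For each triple of groups, add a
constraint that checks all clauses contained in their union. This system has
order $t$, and its satisfying assignments are those of the formula. It can
be written down in time $2^{3\nu/k}\nu^{O(1)}$.

Run the algorithm of Theorem~\ref{thm:simulation}, answering its queries
with the assumed algorithm. The total time is
$O(2^{Cc\nu/k}\nu^{Cc})$, where $C$ is an absolute constant. Only the
constant hidden in $O(\cdot)$ depends on $H$. If $k>Cc/\delta$, with
$\delta$ as in $\ETH$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\cC$ has bounded clique-width, apply Proposition~\ref{prop:upper}.
Otherwise, suppose the problem is solvable in time $O(n^c)$. Choose
$H\in\cC$ of clique-width at least the value $r$ from
Proposition~\ref{prop:host}.

In case (i) or (ii), give every vertex a toolkit of weight zero or one,
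respectively, whose two merge types are extensions preserving $\cC$. By
Lemma~\ref{lem:closure}, all graphs $H\{B_v\}$ belong to $\cC$. In case
(iii), use the input-weight toolkit $\{\opT\}$ at red vertices and
$\{\opF\}$ at blue vertices. The bags are then fully active cliques and
independent sets, so again $H\{B_v\}\in\cC$. Each case contradicts
Proposition~\ref{prop:host}.
\end{proof}

Bags built with $\{\opT,\opF\}$ are fully active cographs.
Proposition~\ref{prop:host} therefore also proves
Corollary~\ref{cor:single}.

\begin{corollary}\label{cor:uniform}
Let $\cC$ satisfy the closure hypothesis of Theorem~\ref{thm:main}(i) or
(ii), and consider the corresponding counting problem.
\begin{enumerate}[label=(\alph*)]
\item If $\cC$ is recursively enumerable and has unbounded clique-width,
then a polynomial-time algorithm implies $\mathsf{FPT}=\sharpW$.
\item If a member of $\cC$ with a $t$-switchboard model can be constructed
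in time polynomial in $t$, then the problem is $\sharpP$-complete.
\end{enumerate}
Moreover, on general graphs both problems are $\sharpW$-hard when
parameterized by modular-width.
\end{corollary}

\begin{proof}
The ordered $k$-cliques of a graph are the satisfying assignments of a
constraint system of order $t=k+\binom k2$. For (a), enumerate $\cC$. For
each member, search the finitely many graphs reachable by local
complementations, until a $t$-switchboard model is found. This terminates by
Lemma~\ref{lem:switchboard}, in time depending only on $k$. Now apply
Theorem~\ref{thm:simulation}.

For (b), a $3$-CNF formula is itself a constraint system, and membership in
$\sharpP$ is immediate. For the last assertion, let $H$ be a $t$-switchboard
and use the merges $\{\opT,\opF\}$. Every query substitutes cographs into
$H$, and so has modular-width at most $|V(H)|=O(k^4)$.
\end{proof}

\subsection{Intermediate classes}

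\begin{proposition}\label{prop:intermediate}
There is a hereditary class $\mathcal D$ of unbounded clique-width, closed
under all three extensions, on which all three counting problems are
solvable in time $n^{O(\log n)}$. Under $\ETH$, they are therefore neither
solvable in polynomial time nor $\sharpP$-hard on $\mathcal D$.
\end{proposition}

\begin{proof}
Take $\beta$ from Proposition~\ref{prop:upper}. Let $G\in\mathcal D$ if
every induced subgraph $G'$ of $G$ satisfies $\rw(G')\le1$ or
$\beta(\rw(G'))\le\log_2|V(G')|$. This class is hereditary and has the
claimed algorithm.

Consider an induced subgraph of an extension of $G\in\mathcal D$. It is
isomorphic to an induced subgraph $G'$ of $G$, or arises from one by an
extension or by adding an isolated vertex. Its rank-width is at most
$\max\{1,\rw(G')\}$, and it has at least $|V(G')|$ vertices. Thus
$\mathcal D$ is closed under extensions.

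Given any graph $F$, subdivide each edge $\ell$ times, where
$\log_2\ell\ge\beta(|V(F)|+1)$. Deleting the original vertices leaves a
forest, so the subdivision has rank-width at most $|V(F)|+1$. Each of its
induced subgraphs is a forest or has at least $\ell$ vertices. It therefore
belongs to $\mathcal D$. Since it has $F$ as a vertex-minor, $\mathcal D$
has unbounded clique-width.

Theorem~\ref{thm:main} excludes polynomial time. A $\sharpP$-hardness
reduction would count satisfying assignments in quasipolynomial time,
contrary to $\ETH$.
\end{proof}

\section{Exact counting with few twin classes}\label{sec:fpt}

Suppose $G$ arises from a $k$-vertex graph $H$ by replacing each vertex $v$
with a clique or an independent set of size $m_v$. Such a description with
the least $k$ can be found in polynomial time~\cite{Lampis12}. The argument
for~\eqref{eq:egf}, now also allowing edges inside the cliques, gives
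\begin{equation}\label{eq:coefficient}
 \PM(G)=\Bigl(\prod_vm_v!\Bigr)[x^m]\exp Q(x),\qquad
 Q(x)=Q_H(x)+\frac12\sum_{v\text{ a clique}}x_v^2.
\end{equation}
We compute this coefficient by removing one monomial of $Q$ at a time. Each
step needs the coefficients along a line, and a recurrence supplies all but
boundedly many of them.

\subsection{A recurrence along every line}

Put $D=(6k+6)^k$, and let $e_u$ denote a standard basis vector of $\ZZ^k$.

\begin{lemma}\label{lem:recurrence}
Let $Q$ be as in~\eqref{eq:coefficient}, let $m\in\NN^k$ have coordinate sum
at most $n$, and let $d=e_u$ or $d=e_u+e_v$ with $u\ne v$. For $j\in\ZZ$,
put $a_j=[x^{m+jd}]\exp Q$. In time $D^{O(k)}n^{O(1)}$ one can find
polynomials $P_0\ne0,P_1,\ldots,P_D$ over $\mathbb Q$, of degree at most
$D$, such that
\[
 \sum_{i=0}^DP_i(j)\,a_{j-i}=0\qquad(j\in\ZZ).
\]
\end{lemma}

\begin{proof}
Use the coordinates $z=x^d$ and $y_w=x_w$ for $w\ne u$. This is an
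invertible change of Laurent monomials. In these coordinates, $Q$ is a
Laurent polynomial with all exponents in $[-2,2]$. Consider the formal sum
\[
 F=x^{-m}\Bigl(\prod_{w\ne u}y_w^{-1}\Bigr)\exp Q,
\]
in which $a_j$ is the coefficient of $z^j\prod_wy_w^{-1}$. Formal sums of
Laurent monomials can be differentiated and multiplied by Laurent
polynomials, and the product rule holds.

Let $\theta=z\,\partial/\partial z$ and $\partial_w=\partial/\partial y_w$.
If $R$ is a Laurent polynomial, each of the $k+1$ operators
$z,\theta,\partial_w$ sends $RF$ to $R'F$ for a Laurent polynomial $R'$. The
largest absolute value of an exponent increases by at most three. Apply to
$F$ the $(D+1)^{k+1}$ operators
\[
 z^i\theta^l\partial^\gamma,\qquad 0\le i,l,\gamma_w\le D.
\]
The resulting Laurent polynomials lie in a space of dimension at most
\[
 (6(k+1)D+1)^k\le D(D+1)^k<(D+1)^{k+1}.
\]
Linear algebra finds a dependency within the stated time, since the matrix
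entries have $D^{O(1)}\log(n+2)$ bits. Write it as
$\sum_\gamma\partial^\gamma L_\gamma(z,\theta)F=0$, with some
$L_\gamma\ne0$.

Choose $\sigma$ coordinatewise minimal with $L_\sigma\ne0$, and extract the
coefficient of $\prod_wy_w^{-1-\sigma_w}$. The term indexed by $\gamma$
acquires the factor $\prod_w(\gamma_w-1-\sigma_w)_{\gamma_w}$. This factor
is zero if some $\gamma_w>\sigma_w$, and is nonzero for $\gamma=\sigma$. All
other terms have $L_\gamma=0$, by minimality. Hence
$L_\sigma(z,\theta)\sum_ja_jz^j=0$.

Write $L_\sigma=\sum_iz^i\widetilde P_i(\theta)$. Then
$\sum_i\widetilde P_i(j-i)a_{j-i}=0$ for every $j$. Shifting the indices by
the least $i$ with $\widetilde P_i\ne0$ gives the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We compute $[x^m]\exp Q$ recursively. The case $Q=0$ is immediate. Otherwise
write $Q=Q'+x_ux_v$ or $Q=Q'+x_u^2/2$, where $Q'$ has one monomial fewer.
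Put $d=e_u+e_v$ or $d=e_u$, respectively, and let
$a_j=[x^{m+jd}]\exp Q'$. The required coefficient is
\[
 \sum_{j\ge0}\frac{a_{-j}}{j!}\qquad\text{or}\qquad
 \sum_{j\ge0}\frac{a_{-2j}}{2^jj!}.
\]
We have $a_j=0$ whenever $m+jd\notin\NN^k$, and in particular for $j<-n$.
Compute $a_{-n},\ldots,a_0$ in order. When $P_0(j)\ne0$, the recurrence of
Lemma~\ref{lem:recurrence} gives $a_j$ from earlier terms. At each of the at
most $D$ roots of $P_0$, either $a_j=0$ for the reason just given, or we
make a recursive call with $Q'$ and $m+jd$.

The recursion has depth at most $k(k+1)/2$ and branching at most $D$.
By~\eqref{eq:coefficient}, every computed coefficient is a matching count on
at most $n$ vertices divided by a product of factorials. It therefore has
$O(n\log n)$ bits. Each call takes time $D^{O(k)}n^{O(1)}$, and the total is
$D^{O(k^2)}n^{O(1)}=2^{O(k^3\log k)}n^{O(1)}$.
\end{proof}

\subsection{Smaller sets of extensions}

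\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $\cC_2$, take every $k$-vertex graph, for every $k$, and replace its
vertices by cliques of sizes at least $2^{2^k}$. This class is closed under
true twins. Every graph is an induced subgraph of a member, so its
clique-width is unbounded. An $n$-vertex member has neighborhood diversity
$O(\log\log n)$, and Theorem~\ref{thm:fpt} gives polynomial time.

For $\cC_1$, enumerate the edges of the countable complete graph. Replace
the $i$th edge by a path with $\ell_i$ edges, where $\ell_1=2$ and
$\ell_{i+1}=2^{2^{\ell_i}}$. Call the resulting infinite graph $\Sigma$. Let
$\cC_1$ consist of the graphs obtained from finite induced subgraphs of
$\Sigma$ by adding false twins, pendant vertices, and isolated vertices.

This class is hereditary, by induction on the number of additions. Indeed,
if an induced subgraph keeps the last new vertex but omits the vertex it
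extends, then a twin can take the omitted vertex's place, and a pendant
vertex becomes isolated. The class contains a subdivision of every finite
graph, so its clique-width is unbounded.

Given $G\in\cC_1$ with $n$ vertices, write $G=H[m]$ with $H=G$ and
$m\equiv1$. The following rules delete a vertex $u$ from $H$ without
increasing $\sum_vm_v$.
\begin{enumerate}[label=(\arabic*)]
\item If $u$ is a false twin of $v$, add $m_u$ to $m_v$.
\item If $u$ is pendant at $v$, multiply the answer by $(m_v)_{m_u}$ and
subtract $m_u$ from $m_v$. If $m_u>m_v$, the answer is zero.
\item If $u$ is isolated, the answer is zero unless $m_u=0$.
\end{enumerate}
Apply them until none applies, and suppose the remaining graph $H$ is
nonempty. It belongs to $\cC_1$ and admits none of the three additions as a
last step. Hence it is isomorphic to an induced subgraph of $\Sigma$. It has
minimum degree at least two, so it is a union of entire replacement paths.

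Let $i$ be the largest index among these paths. Then $\ell_i\le n$, and the
other paths have $O(\ell_{i-1})=O(\log\log n)$ vertices in total. If we
delete an edge $uv$ of the $i$th path, rules (2) and (3) leave only
$O(\log\log n)$ vertices. We find an edge with this property by trying all
edges and keeping the one that leaves the fewest vertices. Finally,
\[
 \PM(H[m])=\sum_{j}\binom{m_u}j\binom{m_v}jj!\;
   \PM\bigl((H-uv)[m-je_u-je_v]\bigr).
\]
There are at most $n+1$ terms. After rules (2) and (3), each is an instance
of neighborhood diversity $O(\log\log n)$, and Theorem~\ref{thm:fpt}
evaluates it in polynomial time.
\end{proof}

The class $\cC_2$ is not hereditary. We do not know whether the dichotomy
for perfect matchings holds for all hereditary classes closed under true
twins alone.

\end{document}
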